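\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A short construction of C*-diagonals]{A short construction of C*-diagonals in stably finite classifiable C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
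We give a short proof of Xin Li's theorem that the Elliott invariants of all stably finite classifiable C*-algebras are attained by twisted principal \'etale groupoids. One induction covers the unital and the stably projectionless case. It does not rely on the models of Elliott or Gong--Lin--Niu, and building blocks of dimension two suffice.
\end{abstract}

\maketitle

\section{Introduction}

A separable simple nuclear $\mathcal Z$-stable C*-algebra satisfying the UCT is called classifiable, because it is determined by its Elliott invariant (see \cite{GLN,EGLN,TWW,GL4} for the stably finite case). A structural property can thus be established for all these algebras by exhibiting it in one model per invariant. X.~Li \cite{Li} did this for the property of having a Cartan subalgebra, which by \cite{Kum,Ren} amounts to having a twisted groupoid model.

Li starts from the constructions of Elliott \cite{Ell} and Gong--Lin--Niu \cite[\S~13]{GLN}. He takes from there the connecting maps on the interval parts, the modification which makes the limit simple, and the computation of the invariant. He then rebuilds the homogeneous parts, describes all building blocks and connecting maps by groupoids, and applies a limit theorem for Cartan pairs extending \cite{BL}. The later general constructions known to us add to this machinery in order to get more: connected spectra in \cite{Li2}, and a trivial twist in the work of Ivanov and Raad \cite{IR}. Dynamical constructions such as \cite{DPS} reach part of the range.

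The purpose of this paper is to prove the main results of \cite{Li}, Theorems~1.2 and 1.3 there, directly. We obtain them in the following slightly stronger form.

\begin{theorem}[unital case]\label{T:unital}
Let $(G_0,G_0^+,u)$ be a countable simple weakly unperforated ordered abelian group with order unit, $G_1$ a countable abelian group, $T$ a non-empty metrizable Choquet simplex, and $r\colon T\to S(G_0)$ a continuous affine surjection. Then there is a twist $\Sigma$ over a principal, \'etale, second countable, locally compact Hausdorff groupoid $G$ such that $A=C^*_r(G,\Sigma)$
\begin{itemize}
\item is simple and unital,
\item is an inductive limit of subhomogeneous C*-algebras with spectra of dimension at most $2$,
\item satisfies $(K_0(A),K_0(A)^+,[1_A],T(A),r_A,K_1(A))\cong(G_0,G_0^+,u,T,r,G_1)$.
\end{itemize}
\end{theorem}

\begin{theorem}[stably projectionless case]\label{T:spl}
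Let $G_0$ and $G_1$ be countable abelian groups, $T$ a non-empty metrizable Choquet simplex, and $\rho\colon G_0\to\Aff(T)$ a homomorphism such that every $\rho(g)$ has a zero. Then there is a twist $\Sigma$ over a principal, \'etale, second countable, locally compact Hausdorff groupoid $G$ such that $A=C^*_r(G,\Sigma)$
\begin{itemize}
\item is simple and stably projectionless, and has continuous scale,
\item is an inductive limit of subhomogeneous C*-algebras with spectra of dimension at most $2$,
\item satisfies $(K_0(A),K_0(A)^+,T(A),\rho_A,K_1(A))\cong(G_0,\{0\},T,\rho,G_1)$.
\end{itemize}
\end{theorem}

\begin{remark}
The dimension bound in \cite{Li} is $3$, and it is attained there whenever $G_1$ has torsion. Here $G_1$ has no effect on the bound. If $G_0$ is torsion-free, our building blocks have dimension at most $1$.
\end{remark}

As in \cite[Corollaries~1.6 and 1.7]{Li}, the remaining scales are obtained by cutting down.

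\begin{corollary}\label{C:scale}
Let $A$ be the algebra constructed for either theorem, and let $\lambda\colon T(A)\to(0,\infty]$ be affine and lower semicontinuous. Then $A\otimes\cK$ has a non-unital hereditary subalgebra with a C*-diagonal on which $\tau\otimes\Tr$ has norm $\lambda(\tau)$, for all $\tau\in T(A)$.
\end{corollary}

The step from these results to Cartan subalgebras in all classifiable C*-algebras is the same as in \cite{Li} (see also \cite[Theorem~B]{ES}). The models satisfy the UCT and have finite decomposition rank \cite{Win}, so the classification theorem applies to them, and the purely infinite case is covered by \cite{Spi}. Neither classification nor $\mathcal Z$-stability is used in our proofs. Beyond basic facts, we need only the Effros--Handelman--Shen theorem and the Kumjian--Renault theorem, stated as Theorems~\ref{T:EHS} and \ref{T:KR}.

Our building blocks consist of a homogeneous part to which finitely many intervals, or edges, are attached. Three choices make the proof short.
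\begin{itemize}
\item All the torsion of $G_0$ is carried by one compact space $X$, which is the same at every stage. No homomorphisms between finite stages of the K-groups have to be realized by maps of spaces.
\item The edges are labelled by a fixed basis in a free presentation of $G_1$. Each edge runs once along its predecessor, and the rest of the connecting map is found by a single count of multiplicities, equation~\eqref{e:count}. This count already includes the point evaluations needed for simplicity.
\item The boundary conditions of $A_{n+1}$ are defined after the map $A_n\to A_{n+1}$, so that they hold by definition. No paths of unitaries occur, and the diagonal is visibly preserved.
\end{itemize}

Much of the underlying strategy is inherited. Enlarging $G_0$ and recovering it with a mapping torus whose intervals contribute no traces is due to Elliott \cite{Ell}, with building blocks going back to \cite{ET}. Point evaluations and eigenvalue paths are used as in \cite{Goo2,JS}. Sums of line bundles are used for torsion as in \cite[\S~3]{Li}, and the third choice above replaces the correction made in \cite[Remark~4.1]{Li}. Blocks with a single non-unital endpoint appear in \cite[\S~3.1]{Li2}; see also \cite[\S~4]{GL3}. Normalizers of square zero come from \cite{Kum}, and general results on limits of diagonals are in \cite{DP,BL,Li}. Ivanov and Raad \cite{IR} also follow monomial elements instead of groupoid models of the maps, and they also control traces by summable perturbations.

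\section{Preparing the invariant}

We fix the data of one of the two theorems. For $f\in\Aff(T)$, we write $f>0$ if $f$ is strictly positive at every point.

\subsection{The groups}

In the unital case, define $\rho\colon G_0\to\Aff(T)$ by $\rho(g)(\delta)=r(\delta)(g)$. A non-zero element of a simple weakly unperforated ordered group is positive exactly when every state is strictly positive on it \cite[Theorem~6.8.5]{Bla}. As $r$ is onto, this gives
\begin{equation}\label{e:cone}
G_0^+=\{0\}\cup\{g\in G_0:\rho(g)>0\}.
\end{equation}

In both cases, write $G_1=L/R$, where $L$ is free abelian on a countable set $P$ and $R$ has infinite rank. In the stably projectionless case, add one more element to $P$, call it $u$, and replace $R$ by $R\oplus\Z u$. Set
\[
H=G_0\oplus R,\qquad \partial\colon H\to L,\quad (g,g')\mapsto g'.
\]
Then $\partial$ has kernel $G_0$ and cokernel $G_1$. Denote its coordinates by $\partial_p\colon H\to\Z$, $p\in P$. Since $R$ is free of infinite rank and $\Aff(T)$ is separable, we can extend $\rho$ to a homomorphism $\rho\colon H\to\Aff(T)$ with dense range and $\rho(u)=1$. Let $N\subseteq G_0$ be the torsion subgroup of $H$. Both $\rho$ and $\partial$ vanish on $N$.

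\begin{theorem}[\cite{EHS}, see also {\cite[Chapter~14]{Goo1}}]\label{T:EHS}
Let $K$ be a countable torsion-free abelian group, $u\in K$, and $\rho\colon K\to\Aff(T)$ a homomorphism with dense range and $\rho(u)=1$. With positive cone $\{0\}\cup\{g:\rho(g)>0\}$ and order unit $u$, the group $K$ is the scaled ordered $K_0$-group of a simple unital infinite-dimensional AF-algebra, and $\rho$ identifies its state space with $T$.
\end{theorem}

Apply this to $H/N$, and take a Bratteli diagram of the AF-algebra which starts with $\C$. We obtain finite sets $I_n$, vectors $u_n\in\Z_{>0}^{I_n}$ and non-negative integer matrices $\gamma_n$ with $\#I_1=1$, $u_1=1$, $\gamma_nu_n=u_{n+1}$ and
\[
H/N=\varinjlim(\Z^{I_n},\gamma_n),\qquad T=\varprojlim(\Delta_n,\gamma_n^*),
\]
where $\Delta_n$ is the state space of $(\Z^{I_n},u_n)$. Because the AF-algebra is simple and infinite-dimensional, all entries of $\gamma_m\cdots\gamma_n$ tend to infinity with $m$. So we can make all entries of $\gamma_n$ as large as we like by \emph{telescoping}, that is, by deleting levels after the $n$th and renumbering.

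Lift the canonical maps $\Z^{I_n}\to H/N$ to homomorphisms $\ell_n\colon\Z^{I_n}\to H$, with $\ell_1(1)=u$. Then $\nu_n=\ell_n-\ell_{n+1}\gamma_n$ takes values in $N$. Define
\[
\Gamma_n\colon\Z^{I_n}\oplus N\to\Z^{I_{n+1}}\oplus N,\quad (x,\eta)\mapsto(\gamma_nx,\ \eta+\nu_nx),
\]
and $\kappa_n\colon\Z^{I_n}\oplus N\to H$, $(x,\eta)\mapsto\ell_nx+\eta$. We have $\kappa_{n+1}\Gamma_n=\kappa_n$. The induced map on the limit is the identity on $N$ and an isomorphism modulo $N$. Hence
\begin{equation}\label{e:H}
\varinjlim(\Z^{I_n}\oplus N,\Gamma_n)\cong H.
\end{equation}
This applies to every telescoped diagram as well.

\subsection{The space}

The following is the usual realization of a free resolution by a mapping cone (compare \cite[\S~23.10]{Bla}).

\begin{lemma}\label{L:X}
There is a path connected compact metrizable space $X$ with $\dim X\le2$, $K^1(X)=0$ and $\tilde K^0(X)\cong N$, such that every element of $\tilde K^0(X)$ equals $[\Lambda]-1$ for some line bundle $\Lambda$.
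\end{lemma}

\begin{proof}
If $N=0$, take a point. In general, write $N$ as the cokernel of an injective endomorphism of $\bigoplus_\N\Z$ with matrix $(a_{jk})$. Let
\[
W=\{(z_k)\in\mathbb T^\N: z_k\ne1\text{ for at most one }k\}
\]
be the Hawaiian earring. It is the one-point compactification of $\N\times(0,1)$, so $\tilde K^0(W)=0$ and $K^1(W)$ is free on the classes $[z_k]$. Define a pointed map $f\colon W\to W$ by letting the $j$th circle, parametrized by $[0,1]$, wind $a_{jk}$ times around the $k$th circle during the interval $[1-\frac1k,1-\frac1{k+1}]$. Each coordinate of $f$ is constant on all but finitely many circles. So $f$ is continuous, and $f^*[z_k]=\sum_ja_{jk}[z_j]$.

Let $X\supseteq W$ be the reduced mapping cone of $f$. It is compact, metrizable and path connected. As $X\setminus W\cong\N\times(0,1)^2$, we have $\dim X\le2$ and an exact sequence
\[
0\to K^1(X)\to K^1(W)\to\tilde K^0(X/W)\to\tilde K^0(X)\to0,
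\]
whose middle map is $\pm f^*$ under the suspension isomorphism. This gives the K-groups. Every class in $\tilde K^0(X/W)$ is pulled back from a finite wedge of $2$-spheres, where it has the form $[\Lambda]-1$.
\end{proof}

We identify $\tilde K^0(X)$ with $N$ and fix a point $\theta\in X$. We also name one element of each $I_n$ by $\theta$, and put $Z_n=X\amalg(I_n\setminus\{\theta\})$. Thus $I_n$ consists of one point from each component of $Z_n$.

\section{The construction}

\subsection{The building blocks}

All Hilbert spaces in this section are finite-dimensional and come with an orthogonal decomposition into lines. So it makes sense to call an operator \emph{diagonal}, or \emph{monomial}, meaning that each row and each column has at most one non-zero entry. For representations, $\alpha\cong\alpha'$ means that they are conjugate by a monomial unitary. We write $\ev_y$ for evaluation at $y$, $k\alpha$ for the direct sum of $k$ copies of $\alpha$, $\tr$ for the normalized trace, and $\pi_m=\bigoplus_im_i\ev_i$ for a row vector $m\in\Z_{\ge0}^{I_n}$. A summand denoted by $0$ may be absent.

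\begin{definition}\label{D:block}
Suppose that we are given
\begin{itemize}
\item a Hermitian bundle $V_n$ over $Z_n$ which is an orthogonal sum of $u_n(i)$ line bundles over the component of $i\in I_n$; let $F_n$ be the algebra of continuous sections of $\End(V_n)$;
\item a finite set $P_n\subseteq P$ such that $\partial_p\ell_n=0$ for $p\notin P_n$;
\item for each $p\in P_n$, representations $\beta_{p,0}\cong\pi_{m_{p,0}}$ and $\beta_{p,1}\cong\pi_{m_{p,1}}\oplus0$ of $F_n$ on the same space $\C^{d_p}$, where $m_{p,0}-m_{p,1}=\partial_p\ell_n$ as row vectors.
\end{itemize}
The associated \emph{block of level $n$} is
\[
A_n=\Big\{(a,(f_p))\in F_n\oplus\bigoplus_{p\in P_n}C([0,1],M_{d_p}):\ f_p(t)=\beta_{p,t}(a)\text{ for }t=0,1\Big\}.
\]
\end{definition}

We regard elements of $A_n$ as functions on $Y_n=Z_n\amalg(P_n\times[0,1])$, and set $Y_n^\circ=Z_n\amalg(P_n\times(0,1))$. A representation $\alpha$ of $A_n$ is \emph{standard} if $\alpha\cong\ev_{y_1}\oplus\dots\oplus\ev_{y_k}\oplus0$ with $y_1,\dots,y_k\in Y_n$. We write $[\alpha]$ for the formal sum of its irreducible summands, ignoring the zero summand.

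\begin{lemma}\label{L:block}
\begin{enumerate}
\item[(i)] The irreducible representations of $A_n$ are, up to equivalence, the pairwise inequivalent $\ev_y$ with $y\in Y_n^\circ$. Every tracial state is an average of the traces $\tr\circ\ev_y$ over a probability measure on $Y_n^\circ$. The algebra $A_n$ is subhomogeneous, with spectrum of dimension at most $\max(1,\dim X)$.
\item[(ii)] If $\alpha$ and $\alpha'$ are standard, $[\alpha]=[\alpha']$ and $\alpha'$ is nondegenerate, then $\alpha\cong\alpha'\oplus0$.
\item[(iii)] With $K_0(F_n)=K^0(Z_n)=\Z^{I_n}\oplus N$, there is an exact sequence
\begin{equation}\label{e:six}
0\longrightarrow K_0(A_n)\longrightarrow\Z^{I_n}\oplus N\overset{\partial\kappa_n}{\longrightarrow}\Z^{P_n}\longrightarrow K_1(A_n)\longrightarrow0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction map $A_n\to F_n$ has kernel $J_n=\bigoplus_pC_0((0,1),M_{d_p})$. It is onto, with a linear right inverse $s$ given by
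\begin{equation}\label{e:s}
s(a)(p,t)=(1-2t)_+\,\beta_{p,0}(a)+(2t-1)_+\,\beta_{p,1}(a).
\end{equation}
This gives (i), the dimension bound by the countable sum theorem. For (ii), decompose the evaluations at endpoints using $\beta_{p,t}$ and reorder the summands. Part (iii) is the six-term sequence of the extension: $K_0(J_n)=0=K_1(F_n)$, $K_1(J_n)=\Z^{P_n}$, and with a fixed choice of sign the exponential map has coordinates $(\beta_{p,0})_*-(\beta_{p,1})_*=\partial_p\kappa_n$.
\end{proof}

We identify $\Delta_n$ with the convex hull of the traces $\tr\circ\ev_i$, $i\in I_n$, on $A_n$. The norm of $A_n^*$ then gives the $\ell^1$-distance on $\Delta_n$, so the maps $\gamma_n^*$ are contractive. If $\gamma^j$ is the $j$th row of $\gamma_n$, then $\gamma_n^*(\tr\circ\ev_j)=\tr\circ\pi_{\gamma^j}$.

To start the induction, let $F_1=C(X)$. In the unital case, take $P_1=\emptyset$. In the stably projectionless case, take $P_1=\{u\}$, $d_u=1$, $\beta_{u,0}=\ev_\theta$ and $\beta_{u,1}=0$. In both cases $A_1$ is a commutative block of level $1$.

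\subsection{The connecting maps}\label{ss:maps}

Suppose that $A_1\subseteq\dots\subseteq A_n$ have been constructed, together with a dense sequence $(a_{k,l})_l$ in each $A_k$. We construct $A_{n+1}$ and $\varphi_n\colon A_n\to A_{n+1}$ in three steps.

\medskip
\noindent\emph{Step 1: Point evaluations.}
Choose a finite sum $\sigma=\sigma^{(n)}$ of evaluations at points of $Y_n^\circ$ such that
\begin{equation}\label{e:norming}
\|\sigma(a_{k,l})\|\ge\tfrac12\|a_{k,l}\|\qquad\text{for }k,l\le n.
\end{equation}
Join each of these points which lies in $Z_n$ to a point of $I_n$ by a path in $Z_n$, and trivialize the line bundles along the path. Join each of the other points $(p,t)$ to $(p,0)$ by a segment. We obtain a continuous path $(\sigma_t)_{t\in[0,1]}$ of nondegenerate standard representations with $\sigma_1\cong\sigma$ and $\sigma_0\cong\pi_c$ for some $c\in\Z^{I_n}_{\ge0}$. Now telescope so that
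\begin{equation}\label{e:large}
\gamma^j_i\ge c_i+2\quad\text{and}\quad u_{n+1}(j)\ge2^{n+2}\big(\dim\sigma+u_n(\theta)\big)\qquad\text{for all }i\in I_n,\ j\in I_{n+1}.
\end{equation}

\medskip
\noindent\emph{Step 2: The homogeneous part.}
For $j\in I_{n+1}$, let
\[
\psi_j=\sigma\oplus\pi_{\gamma^j-c}.
\]
This is a nondegenerate representation of $A_n$ of dimension $u_{n+1}(j)$. For $j\ne\theta$, let the fibre of $V_{n+1}$ at $j$ be its Hilbert space, and put $\varphi_n(a)(j)=\psi_j(a)$.

By \eqref{e:large}, we can write $\psi_\theta\cong\ev_\theta\oplus\bigoplus_{i\in I_n}\ev_i\oplus\,\psi'$, where $\psi'$ is standard and contains $\sigma$. Choose line bundles $\Lambda_i$ over $X$ such that $[\Lambda_i]-1$ is the image under $\nu_n$ of the $i$th basis vector. Put
\begin{align}
V_{n+1}|_X&=V_n|_X\oplus\bigoplus_{i\in I_n}\big((V_n)_i\otimes\Lambda_i\big)\oplus\big(X\times\C^{\dim\psi'}\big),\notag\\
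\varphi_n(a)(z)&=a(z)\oplus\bigoplus_{i\in I_n}\big(a(i)\otimes1\big)\oplus\psi'(a)\qquad(z\in X).\label{e:phiX}
\end{align}
This defines $F_{n+1}$ and a homomorphism $A_n\to F_{n+1}$ whose evaluation at each $j\in I_{n+1}$ is $\cong\psi_j$.

\medskip
\noindent\emph{Step 3: The edges.}
Let $P_{n+1}\subseteq P$ be a finite set which contains $P_n$, every $p$ with $\partial_p\ell_{n+1}\ne0$, and the first $n$ elements in a fixed enumeration of $P$. Fix $p\in P_{n+1}$. Consider the row vector $q=\partial_p\ell_{n+1}$, and let $k=\sum_jq_j$. Define a path of standard representations of $A_n$ by
\[
\omega_t=\begin{cases}\ev_{(p,t)}\oplus\,k\,\sigma_{1-t}&\text{if }k\ge0,\\ \ev_{(p,t)}\oplus\,|k|\,\sigma_t&\text{if }k<0,\end{cases}
\]
where the summand $\ev_{(p,t)}$ is omitted if $p\notin P_n$. It is nondegenerate for $t<1$.

Since $\partial\nu_n=0$, we have $q\gamma_n=\partial_p\ell_n$. This equals $m_{p,0}-m_{p,1}$ if $p\in P_n$, and $0$ otherwise. So $\sum_jq_j[\pi_{\gamma^j}]$ equals $[\ev_{(p,0)}]-[\ev_{(p,1)}]$ or $0$, respectively. As $[\psi_j]=[\pi_{\gamma^j}]+[\sigma_1]-[\sigma_0]$, we get
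\begin{equation}\label{e:count}
\sum_jq_j[\psi_j]=[\omega_0]-[\omega_1].
\end{equation}

Let $d=\dim\omega_t$. Write $q=m-m'$, where all entries of $m$ and $m'$ exceed $2^{n+2}d$. The representation $\omega_0$ has at most $d$ irreducible summands, and each of them occurs in $\psi_\theta$. Hence
\[
\omega_0\oplus\chi\cong\bigoplus_jm_j\psi_j
\]
for a nondegenerate standard representation $\chi$ which contains more than $d$ copies of $\psi_\theta$, and so of $\sigma$. By \eqref{e:count} and Lemma~\ref{L:block}(ii), it follows that
\[
\omega_1\oplus\chi\cong\bigoplus_jm'_j\psi_j\oplus0.
\]
Define the boundary maps of $A_{n+1}$ at the edge $p$ by conjugating the representations $\pi_m$ and $\pi_{m'}\oplus0$ of $F_{n+1}$ with the monomial unitaries in these two equivalences. Then
\begin{equation}\label{e:edge}
\varphi_n(a)(p,t)=\omega_t(a)\oplus\chi(a)
\end{equation}
satisfies the boundary conditions. Since $m-m'=\partial_p\ell_{n+1}$, doing this for every $p\in P_{n+1}$ produces a block $A_{n+1}$ of level $n+1$ and a homomorphism $\varphi_n\colon A_n\to A_{n+1}$. It is injective, because $a|_X$, all $a(i)$ and all $a(p,\cdot)$ occur as summands of $\varphi_n(a)$. This completes the induction.

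\subsection{Properties of the inductive system}

Let $A=\varinjlim(A_n,\varphi_n)$. We regard the $A_n$ as subalgebras of $A$.

\begin{proposition}\label{P:system}
\begin{enumerate}
\item[(i)] For every $y\in Y_{n+1}$, the representation $\ev_y\circ\varphi_n$ is standard. The algebra $A_1$ contains an approximate unit for $A$.
\item[(ii)] If $0\ne a\in\bigcup_kA_k$, then $\sigma^{(n)}(a)\neq0$ for all large $n$. The algebra $A$ is simple.
\item[(iii)] The maps $K_0(\varphi_n)$, $\Gamma_n$, $\Z^{P_n}\subseteq\Z^{P_{n+1}}$ and $K_1(\varphi_n)$ form a morphism between the sequences \eqref{e:six}.
\item[(iv)] For $\delta\in\Delta_{n+1}$ and $\tau\in T(A_{n+1})$, we have
\[
\|\delta|_{A_n}-\gamma_n^*\delta\|\le2^{-n}\qquad\text{and}\qquad\operatorname{dist}(\tau|_{A_n},\Delta_n)\le2^{-n}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first claim is clear from the formulas. For $y\in Y_{n+1}^\circ$, the representation $\ev_y\circ\varphi_n$ is nondegenerate. So no pure state of $A_{n+1}$ vanishes on $A_n$, which means that $A_n$ contains an approximate unit for $A_{n+1}$.

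(ii) Choose $a_{k,l}$ within $\|a\|/4$ of $a$. By \eqref{e:norming}, $\|\sigma^{(n)}(a)\|\ge\|a\|/8$ for $n\ge k,l$. Every $\ev_y\circ\varphi_n$ contains $\sigma^{(n)}$, so $a$ is full in $A_{n+1}$ for all these $n$. As every non-zero closed ideal of $A$ meets some $A_k$ non-trivially, $A$ is simple.

(iii) Let $g\in K_0(A_n)$ have image $(x,\eta)$ in $K_0(F_n)$. Since $\sigma$ is homotopic to $\pi_c$, the image of $g$ in $K_0(F_{n+1})$ has rank vector $\gamma_nx$. By \eqref{e:phiX}, its reduced class over $X$ is $\eta+\sum_ix_i([\Lambda_i]-1)=\eta+\nu_nx$. So the first square commutes. The second commutes because $\kappa_{n+1}\Gamma_n=\kappa_n$.

For the third, choose $t_0<1$ such that the paths in Step~1 avoid $P_n\times(t_0,1)$. Let $a\in J_n$ vanish outside $\{p\}\times(t_0,1)$. Then $a$ is annihilated by all summands of $\varphi_n$ except $\ev_{(p,t)}$ on the edge $p$. Thus $\varphi_n(a)$ is $a\oplus0$ on this edge and vanishes elsewhere. The $p$th generator of $K_1(J_n)$ comes from the ideal of such elements $a$. Hence its image in $K_1(A_{n+1})$ is that of the $p$th generator of $K_1(J_{n+1})$.

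(iv) If two representations of dimension $D$ have a common subrepresentation of codimension at most $d$, then their normalized traces differ by at most $2d/D$. Let $z\in Z_{n+1}$ lie in the component of $j$. Then $\ev_z\circ\varphi_n$ and $\pi_{\gamma^j}$ have a common subrepresentation of codimension at most $\dim\sigma+u_n(\theta)$. So \eqref{e:large} gives
\[
\|\tr\circ\ev_z\circ\varphi_n-\tr\circ\pi_{\gamma^j}\|\le2^{-n-1}.
\]
Taking $z=j$ and convex combinations proves the first estimate. On an edge, $\tr\circ(\omega_t\oplus\chi)$ is within $2^{-n-1}$ of $\tr\circ(\omega_0\oplus\chi)$ by the choice of $m$, and the latter is a convex combination of the $\tr\circ\psi_j$. Hence the second estimate holds for all $\tau=\tr\circ\ev_y$ with $y\in Y^\circ_{n+1}$. The functionals within $2^{-n}$ of $\Delta_n$ form a weak* closed convex set, so Lemma~\ref{L:block}(i) gives it for all $\tau$.
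\end{proof}

\section{The diagonal}

Recall that a \emph{C*-diagonal} in $A$ is a maximal abelian subalgebra $D$ with the following properties: it contains an approximate unit for $A$, it is the range of a faithful conditional expectation, its normalizers generate $A$, and each of its characters has a unique extension to a state on $A$.

\begin{theorem}[\cite{Kum}, {\cite[Theorem~5.9 and Proposition~5.11]{Ren}}]\label{T:KR}
A pair $(A,D)$ with $A$ separable is a C*-diagonal if and only if it is isomorphic to $(C^*_r(G,\Sigma),C_0(G^{(0)}))$ for a twist $\Sigma$ over a principal, \'etale, second countable, locally compact Hausdorff groupoid $G$.
\end{theorem}

Let $D_n$ consist of the elements of $A_n$ all of whose values are diagonal. Let $\cN_n$ consist of the $v\in A_n$ with $v^2=0$ all of whose values are monomial. Proposition~\ref{P:system}(i) shows that $D_n\subseteq D_{n+1}$ and $\cN_n\subseteq\cN_{n+1}$. Put $D=\overline{\bigcup_nD_n}$ and $\cN=\bigcup_n\cN_n$. Note that $\cN^*=\cN$, and that $v^*v\in D$ for $v\in\cN$.

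\begin{proposition}\label{P:diag}
$D$ is a C*-diagonal in $A$.
\end{proposition}

\begin{proof}
We first show that $A_n=D_n+\operatorname{span}\cN_n$. An element of $F_n$ is the sum of its diagonal part and its finitely many off-diagonal entries. The map $s$ from \eqref{e:s} sends the former into $D_n$ and each of the latter into $\cN_n$. Elements of $J_n$ decompose into entries in the same way, and $A_n=s(F_n)+J_n$.

A monomial matrix of square zero has zero diagonal. So taking the diagonal part at every point is a contractive map $A_n\to D_n$ which fixes $D_n$ and annihilates $\cN_n$. These maps are therefore compatible, and they define a conditional expectation $E\colon A\to D$. We have
\[
E(v^*av)=v^*E(a)v\qquad(a\in A,\ v\in D\cup\cN),
\]
because this identity holds for monomial matrices $v$. In particular, $D\cup\cN$ consists of normalizers, and it spans a dense subspace of $A$. The identity also shows that the proper closed left ideal $\{a:E(a^*a)=0\}$ is a right ideal. As $A$ is simple, $E$ is faithful. Moreover, $D_1=A_1$ contains an approximate unit for $A$.

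Suppose that $a$ commutes with $D$. Then so does $b=a-E(a)$, and $E(bD)=0$. For $v\in\cN$, put $c_k=(v^*v)^{1/k}\in D$, so that $vc_k\to v$ and $c_kv=0$. Then $E(bvc_k)=E(c_kbv)=E(bc_kv)=0$. Thus $E(bA)=0$, and $b=0$ by faithfulness. So $D$ is maximal abelian.

Finally, let $\phi$ be a state on $A$ which restricts to a character on $D$. For $v\in\cN$,
\[
|\phi(v)|^4\le\phi(v^*v)\,\phi(vv^*)=\phi(v^*v^2v^*)=0.
\]
Hence $\phi=\phi|_D\circ E$.
\end{proof}

\section{Conclusions}

\begin{proof}[Proofs of Theorems~\ref{T:unital} and \ref{T:spl}]
The algebra $A$ is simple by Proposition~\ref{P:system}(ii), and its building blocks are as required by Lemma~\ref{L:block}(i). Proposition~\ref{P:diag} and Theorem~\ref{T:KR} provide $(G,\Sigma)$. It remains to determine the invariant and the scale.

\medskip
\noindent\emph{K-theory.}
By Proposition~\ref{P:system}(iii) and \eqref{e:H}, the limit of the sequences \eqref{e:six} is the exact sequence
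\[
0\longrightarrow K_0(A)\longrightarrow H\overset{\partial}{\longrightarrow}L\longrightarrow K_1(A)\longrightarrow0.
\]
This identifies $K_0(A)$ with $G_0$ and $K_1(A)$ with $G_1$. In the unital case, the unit of $A_1$ is a unit for $A$, and its class is $\ell_1(1)=u$.

\medskip
\noindent\emph{Traces.}
Let $\delta=(\delta_n)\in T=\varprojlim\Delta_n$. By Proposition~\ref{P:system}(iv), the tracial states $\delta_m|_{A_n}$ converge in norm as $m\to\infty$, uniformly in $\delta$. The limits define $\tau_\delta\in T(A)$ with
\begin{equation}\label{e:trace}
\|\tau_\delta|_{A_n}-\delta_n\|\le2^{1-n},
\end{equation}
and $\delta\mapsto\tau_\delta$ is affine and continuous. If $\tau_\delta=\tau_{\delta'}$, then the non-decreasing sequence $\|\delta_n-\delta_n'\|$ tends to $0$, so $\delta=\delta'$.

Given $\tau\in T(A)$, use Proposition~\ref{P:system}(iv) to choose $\delta^m\in\Delta_m$ within $2^{-m}$ of $\tau|_{A_m}$. By the same proposition, the image of $\delta^m$ in $\Delta_n$ is within $2^{1-n}$ of $\tau|_{A_n}$ for $n\le m$. Along a subsequence, these images converge for every $n$ and define a point $\delta\in T$. Then $\|(\tau-\tau_\delta)|_{A_n}\|\le2^{2-n}$ for all $n$, so $\tau=\tau_\delta$. As $T$ is compact, $\delta\mapsto\tau_\delta$ is an affine homeomorphism $T\cong T(A)$.

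If $g\in G_0$ comes from $K_0(A_n)$, then for $m\ge n$ its rank vector in $\Z^{I_m}$ represents $g+N$. So the trace $\delta_m$ takes the value $\rho(g)(\delta)$ on it. Letting $m\to\infty$ gives $\tau_\delta(g)=\rho(g)(\delta)$, which is the prescribed pairing.

\medskip
\noindent\emph{The positive cone.}
All $\tau_\delta$ are faithful, so the class $g$ of a non-zero projection in $A\otimes\cK$ satisfies $\rho(g)>0$. In Theorem~\ref{T:spl} there is no such $g$. Hence $A$ is stably projectionless and $K_0(A)^+=\{0\}$ in that case.

In the unital case, let $g\in G_0$ with $\rho(g)>0$. For large $n$, we have $g=\kappa_n(x,\eta)$ with all $x_i\ge1$. By Lemma~\ref{L:X}, $(x,\eta)$ is the class of a vector bundle over $Z_n$, and thus of a projection $e\in M_k(F_n)$ for some $k$. Since $\partial g=0$, the projections $\beta_{p,0}(e)$ and $\beta_{p,1}(e)$ have equal rank, so they are joined by a path of projections. These paths extend $e$ to a projection in $M_k(A_n)$ of class $g$. By \eqref{e:cone}, $K_0(A)^+=G_0^+$.

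\medskip
\noindent\emph{Continuous scale.}
In the stably projectionless case, let $h\in A_1$ be strictly positive of norm one. Put $e_k=f_k(h)$, where $f_k$ is $0$ on $[0,\frac1{k+1}]$, $1$ on $[\frac1k,1]$ and linear in between. Then $(e_k)$ is an approximate unit for $A$ with $e_{k+1}e_k=e_k$. By the definition of continuous scale \cite{Lin91,Lin04}, we must show that for each non-zero $a\in A_+$ there is $k_0$ such that $e_l-e_k\precsim a$ for $l>k\ge k_0$. Here $\precsim$ is Cuntz subequivalence.

Take a positive $a'\in\bigcup_nA_n$ with $\|a-a'\|<\varepsilon=\|a\|/3$. Then $b=(a'-\varepsilon)_+$ is non-zero, and $b\precsim a$ by \cite[Proposition~2.2]{Ror}. Choose $n$ with $b\in A_n$ and $\sigma^{(n)}(b)\ne0$. We work in $A_{n+1}$, using \eqref{e:edge}. On each edge $p$, the representation $\chi$ contains more than $d=\dim\omega_t$ copies of $\sigma^{(n)}$, so $\chi(b)$ has rank at least $d$. Hence there is a constant matrix $v_p$, with range in the second summand, such that
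\[
v_p^*\,b(p,t)\,v_p=1_d\oplus0\qquad\text{for all }t.
\]
By nondegeneracy, $h|_{Z_{n+1}}$ and the finitely many matrices $\chi(h)$ are invertible. So there is $k_0$ such that, for $l>k\ge k_0$, the element $z=e_l-e_k$ lies in $J_{n+1}$ and satisfies $z(p,t)=\omega_t(z)\oplus0$. Define $w\in J_{n+1}$ by $w(p,t)=v_p\,z(p,t)^{1/2}$. Then $z=w^*bw\precsim a$.

In particular, taking $a=e_1$ gives $\tau(e_l)\le\tau(e_{k_0})+\tau(e_2)<\infty$ for every densely defined lower semicontinuous trace $\tau$ and all $l$. So all these traces are bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:scale}]
We follow the idea of \cite[\S~7]{Li}. For $b\in(D_n)_+$, put $\hat b(\delta)=\lim_k\tau_\delta(b^{1/k})$. Let $m\ge n$, and let $x\in\Z^{I_m}$ be the vector of the ranks of $b(i)$, $i\in I_m$. By \eqref{e:trace}, $|\hat b(\delta)-\delta_m(x)|\le2^{1-m}$. Hence $\hat b\in\Aff(T)$.

By \eqref{e:s}, every vector $x$ with $0\le x\le u_m$ arises from some $b\in(D_m)_+$. If $g\in H$ and $0<\rho(g)<1$, then $g+N$ is represented by such a vector for all large $m$. Since $\rho(H)$ is dense, every $f\in\Aff(T)$ with $0<f<1$ is a uniform limit of functions $\hat b$. So every $f>0$ is a uniform limit of finite sums of them.

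As $T$ is metrizable, $\lambda$ is the supremum of a sequence $0<\lambda_1<\lambda_2<\cdots$ in $\Aff(T)$ (see \cite[Corollary~I.1.4]{Alf}). Choose recursively positive elements $b_1,b_2,\ldots\in\bigcup_nD_n$ of norm one such that, for every $k$, some partial sum of $\sum_l\hat b_l$ lies strictly between $\lambda_k$ and $\lambda_{k+1}$. Put $b=\sum_l2^{-l}b_l\otimes e_{ll}$ and $B=\overline{b(A\otimes\cK)b}$. The norm of $\tau_\delta\otimes\Tr$ on $B$ is $\sum_l\hat b_l(\delta)=\lambda(\tau_\delta)$. The algebra $B$ is non-unital, because $0$ is not isolated in the spectrum of $b$. Finally, $B$ is the twisted C*-algebra of the restriction of the principal groupoid $G\times(\N\times\N)$ to the open set of units where $b>0$. So it has a C*-diagonal.
\end{proof}

\section{An example}

We illustrate Step~3 of \S~\ref{ss:maps} in the stably projectionless case with $N=0$, where $A_1=C_0([0,1))$. Take $\sigma=\ev_{1/2}$ and $\sigma_t=\ev_{t/2}$. Suppose that $u_2=(2l+1,l)$ for a large $l$, and that $q=\partial_u\ell_2=(1,-2)$. Then
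\[
\psi_1=\ev_{1/2}\oplus\,2l\ev_0,\qquad\psi_2=\ev_{1/2}\oplus\,(l-1)\ev_0,\qquad\omega_t=\ev_t\oplus\ev_{t/2}.
\]
As $\ev_1=0$, both sides of \eqref{e:count} equal $2[\ev_0]-[\ev_{1/2}]$. On the edge $u$, the connecting map sends $f$ to the diagonal matrix whose entries are $f(t)$, $f(t/2)$, and many copies of $f(0)$ and $f(1/2)$.

\end{document}
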